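# The private 1-cluster problem: optimal dependence on the dimension for every approximation factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in a grid $X^d$ and a target $t$, the 1-cluster problem asks for a ball that contains $t-\Delta$ points and is at most $w$ times larger than the smallest ball containing $t$ points. For every $w>1$ we determine the dimension-dependent cost of $(\varepsilon,\delta)$-differential privacy up to absolute constants, when $\delta$ is polynomially small and the dimension is high. With $M=\sqrt{d\log(1/\delta)}/\varepsilon$, the cluster size needed is $M/\sqrt{w^2-1}$ and the loss is $(2-w)_+M/\sqrt{w-1}$. Thus the loss is dimension-free exactly when $w\ge2$. Our algorithm runs in polynomial time for each fixed $w$. It also reduces the dependence on the grid from exponential to nearly linear in $\log^*|X|$.

## 1. Introduction

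Let $X=\{0,\dots,|X|-1\}$ and $S\in(X^d)^n$. Two datasets are neighbors if they differ in one record. Subsets of $S$ are multisets, and $B(c,r)$ is the closed Euclidean ball with center $c\in\mathbb R^d$. Let $r_{\rm opt}$ be the least radius of a ball containing $t$ points of $S$. A **$(w,\Delta)$-solution** is a ball of radius at most $w\,r_{\rm opt}$ that contains at least $t-\Delta$ points of $S$.

### Previous results

Nissim, Stemmer and Vadhan [NSV] introduced the problem. The table lists the known efficient algorithms. It omits a factor $1/\varepsilon$ and polylogarithmic factors.

| Source | $w$ | required $t$ | loss $\Delta$ |
|---|---|---|---|
| [NSV] | $O(\sqrt{\log n})$ | $\sqrt d\,2^{O(\log^*\lvert X\rvert)}$ | $2^{O(\log^*\lvert X\rvert)}$ |
| Nissim–Stemmer [NS] | $O(1)$ | $n^{0.1}\sqrt d\,2^{O(\log^*\lvert X\rvert)}$ | $n^{0.1}2^{O(\log^*\lvert X\rvert)}$ |
| Ghazi–Kumar–Manurangsi [GKM] | $1+\alpha$ | $>\Delta$ | $O_\alpha(\sqrt d)$, plus a radius search as in [NSV] |
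| Mahpud–Sheffet [MS], $t=n$ only | $1+\alpha$ | $>\Delta$ | $\sqrt d/\alpha$ |

Suppose the radius is known, $w$ is large, and the cluster contains most of the data. Then private averaging needs only $t=\tilde O(\sqrt d/w)$ points [NME, TCKMS, AL]. Peter, Tsfadia and Ullman [PTU] proved the lower bound $t=\tilde\Omega(\sqrt d/w)$ for $\varepsilon=1$; see also [NME]. The bound $n=\Omega(\log^*|X|)$ is in [NSV].

The radius search of [NSV] uses private quasi-concave optimization, whose exponential dependence on $\log^*|X|$ is unavoidable in general [CLNSS]. Nissim, Tsfadia and Yan [NTY] bypassed that barrier for center points and halfspaces.

### New results

Let $0<\varepsilon\le1$, $0<\beta,\delta<1/2$, $n\ge2$ and $w>1$. Put
$$L=\ln\frac{nd}{\beta\delta},\qquad M=\frac{\sqrt{dL}}{\varepsilon},\qquad \alpha=\min\{w-1,1\}.$$
The letter $C$ denotes a large absolute constant, which may change between occurrences.

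An *interior point* of a list is a value between its minimum and maximum. Let $I\ge1$ be the sample size of an efficient $(\varepsilon/C,\delta/C)$-differentially private (DP) interior point algorithm on a domain of size $\lceil\log_2|X|\rceil+2$, with failure probability $\beta\delta/(Cn)$. By [CLNSS] and [BNS], respectively, we may take
$$I=O\Big(\tfrac1\varepsilon\min\big\{\log^*|X|\cdot(L+\log\log^*|X|)^2,\ \ 9^{\log^*|X|}L\big\}\Big).$$

**Theorem 1.** For every $w>1$ and
$$t\ \ge\ C\Big(\frac{M}{\sqrt{w^2-1}}+\frac L\varepsilon+I\Big),$$
there is an $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, returns a $(w,\Delta)$-solution with
$$\Delta=O\Big(\frac{(2-w)_+}{\sqrt{w-1}}\,M+\frac L\varepsilon+I\Big).$$
Its running time is $n^{O(\alpha^{-1}\log(2/\alpha))}\,\mathrm{poly}(d,1/\beta,\log(1/\delta),\log|X|)$.

**Theorem 2.** Let $\delta\le1/(Cn^2)$, $\ell=\ln(1/\delta)$ and $2\Delta+2\le t\le n$. Suppose an $(\varepsilon,\delta)$-DP algorithm returns a $(w,\Delta)$-solution with probability at least $3/4$ on every input.

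(a) If $d\ge C\ell/\alpha$ and $|X|\ge Cnwd^2$, then
$$t+\frac\ell\varepsilon=\Omega\Big(\frac{1}{\sqrt{w^2-1}}\cdot\frac{\sqrt{d\ell}}\varepsilon\Big),\qquad \Delta+\frac\ell\varepsilon=\Omega\Big(\frac{(2-w)_+}{\sqrt{w-1}}\cdot\frac{\sqrt{d\ell}}\varepsilon\Big).$$

(b) For fixed $\varepsilon<1/4$ and any $d$, if $|X|>n\lceil4w\rceil^{K+1}$, then $\Delta+1=\Omega(\log^*K)$.

The following consequences are new.

1. **A sharp threshold at factor 2.** At $w=2$ we need $t=O(M+L/\varepsilon+I)$ points and lose $O(L/\varepsilon+I)$. This improves the main theorem of [NSV], and the centralized result of [NS], in $w$, $t$ and $\Delta$ simultaneously. For every fixed $w<2$, the loss must be $\Omega(\sqrt d)$, however large $t$ is.
2. **Optimal rates for all $w$.** In the range of Theorem 2(a), with $L=O(\ell)$, both terms containing $M$ are optimal up to absolute constants. For $w=1+\alpha$ this removes the extra logarithmic factors in [GKM]. It also improves the $1/\alpha$ of [MS] to the optimal $1/\sqrt\alpha$, without assuming $t=n$.
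3. **Nearly linear dependence on $\log^*|X|$**, in place of exponential dependence. Theorem 2(b), an adaptation of the lower bound in [NSV], shows that this is nearly optimal.

We do not claim that the additive term $L/\varepsilon+I$ is optimal in $L$. We have not optimized the constants in the exponent of the running time. Running times assume real arithmetic and exact sampling.

**Plan.** Sections 3–5 assume that the radius is known and achieve only inverse-polynomial success probability. Section 6 removes both restrictions. Section 7 proves Theorem 2.

## 2. Tools

We use composition, group privacy, and the Laplace, Gaussian and exponential mechanisms in their standard forms [DR].

In Sections 3–5, **private** means $(O(\varepsilon),O(\delta))$-DP on all of $(\mathbb R^d)^n$. Rescaling $\varepsilon$ and $\delta$ changes only constants. A probability is **noticeable** if it is at least $(nd)^{-O(1)}$, with an absolute exponent. If a subroutine returns the failure symbol $\bot$, so does its caller.

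We often restrict $S$ to the records satisfying a predicate determined by previously released values. On neighboring inputs, these restrictions differ by at most one removal and one insertion.

**Fact A (random projection).** Let $Y$ be a set of at most $n+1$ vectors, and let $k\ge C\ln n$. Let $A$ be a $k\times d$ matrix with independent $N(0,1/k)$ entries. With probability at least $0.99$,
$$|\langle Ax,Ay\rangle-\langle x,y\rangle|\le C\sqrt{\ln n/k}\,\|x\|\|y\|\qquad(x,y\in Y),$$
$$\big|\|Ay\|-\|y\|\big|\le C\sqrt{\ln n/k}\,\max_{x\in Y}\|x\|\qquad(y\in\operatorname{conv}Y).$$
The first line is the Johnson–Lindenstrauss lemma. The second is the matrix deviation inequality [LMPV] applied to $\operatorname{conv}Y$.

**Fact B (convex minimization; cf. [BST]).** Suppose each record contributes a convex $G$-Lipschitz loss on a ball of radius $R$. The total loss can be minimized privately, in polynomial time, with expected excess $O(GRM)$.

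To see this, run $n^2$ steps of projected subgradient descent with Gaussian noise of scale $\sigma=O(Gn\sqrt L/\varepsilon)$. This is private by Gaussian composition [BS]. The standard bound for the averaged iterate gives expected excess $O(R\sqrt{n^2G^2+d\sigma^2}/n)=O(GRM)$.

**Fact C (private selection [LT]).** Repeat an $(\varepsilon_1,\delta_1)$-DP algorithm whose outputs carry scores. Stop after each run with probability $\pi$, and in any case after $T=\pi^{-1}\ln(1/\delta_2)$ runs. Returning the best output is $(3\varepsilon_1+3\sqrt{2\delta_1},\ T\sqrt{2\delta_1}+\delta_2)$-DP.

Write $\operatorname{rad}(P)$ for the radius of the smallest ball enclosing $P$. The variance of a distribution is $\mathbb E\|x-\mathbb Ex\|^2$.

**Fact D.** Let $P$ be finite and nonempty.

(i) $\operatorname{rad}(P)^2$ is the maximum variance of a distribution on $P$.

(ii) Suppose $\operatorname{rad}(P)^2\le R$ and $\|x\|^2\le R+a$ on $P$, where $a>0$. Then some $u$ with $\|u\|^2\le a$ satisfies $\|x-u\|^2\le R$ on $P$.

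*Proof.* Let $c$ be the center of the smallest enclosing ball. Any variance is at most $\mathbb E\|x-c\|^2\le\operatorname{rad}(P)^2$. Equality is attained because $c$ is a convex combination of points of $P$ on the boundary.

For (ii), take $u=c$ if $\|c\|^2\le a$. Otherwise take $u=\lambda c$ with $\lambda=a/\|c\|^2$. Then $\|u\|^2\le a$, and
$$\|x-u\|^2=(1-\lambda)\|x\|^2+\lambda\|x-c\|^2-\lambda(1-\lambda)\|c\|^2\le R.\qquad\square$$

## 3. Large approximation factors

The next lemma combines random projection as in [NSV], rejection sampling related to [GKM, NME], and friendly averaging [TCKMS, AL].

**Lemma 3.** Let $\rho>0$, $m\ge CL/\varepsilon$ and $\sigma\ge\sigma_0(\rho,m):=C\rho\sqrt L/(\varepsilon m)$. There is a private polynomial-time algorithm $\mathsf{Locate}(\rho,m,\sigma)$ with the following property.

Fix any ball $B(a,\rho)$ containing at least $m$ points of $S$. On an event of noticeable probability, the output is $\mu+\sigma g$ with $\|\mu-a\|\le5\rho$. Here $g\sim N(0,I_d)$ is independent of $\mu$ and of the event.

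*Proof.* **Stage 1.** Draw $A$ as in Fact A, with $k=O(\ln n)$. For $y\in\mathbb R^k$, let
$$Q_y=\{x\in S:\|Ax-y\|\le2\rho\}.$$
Put $\phi(0)=0$, and $\phi(j)=\min\{1,\delta e^{\varepsilon j}\}$ for $j\ge1$. Choose $x\in S$ uniformly, and then choose $y\in B(Ax,2\rho)$ uniformly. Release $y$ with probability $\phi(|Q_y|)/(2|Q_y|)$, and otherwise return $\bot$.

The released point has density $\phi(|Q_y|)/(2nV)$, where $V$ is the volume of a ball of radius $2\rho$ in $\mathbb R^k$. Replacing one record increases $|Q_y|$ by at most one, and only on a set of volume at most $V$. Moreover, $\phi(j+1)\le e^\varepsilon(\phi(j)+\delta)$. The probability of $\bot$ is at least $1/2$, and it changes by at most $1/(2n)\le\varepsilon/2$. Hence Stage 1 is private.

**Stage 2.** Let $Q=Q_y$. Call two points *friends* if their distance is at most $10\rho$. Let $\deg(x)$ count the friends of $x$ in $Q$, including $x$ itself. Put
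$$\omega_x=(2\deg(x)/|Q|-1)_+,\qquad W=\sum_{x\in Q}\omega_x.$$
If $W>0$ and $W+\mathrm{Lap}(3/\varepsilon)\ge m/2$, output $W^{-1}\sum\omega_xx+\sigma g$. Otherwise return $\bot$.

For privacy it suffices to compare $Q$ with a set $Q'$ having one more point. Each old ratio $\deg(x)/|Q|$ changes by at most $1/|Q'|$. Hence $\|\omega-\omega'\|_1\le3$, and the test is private. If $\min\{W,W'\}<m/4$, both executions pass the test with probability at most $\delta$.

Otherwise, fix a point $p$ with $\omega'_p>0$. It has more than $|Q'|/2$ friends in $Q'$. Every point with positive weight in either execution has at least $|Q'|/2$ friends in $Q'$. It therefore shares a friend with $p$, and lies within $20\rho$ of $p$. The two weighted means thus differ by at most
$$20\rho\,\|\omega/W-\omega'/W'\|_1\le480\rho/m.$$
So Gaussian noise of scale $\sigma\ge\sigma_0$ makes Stage 2 private.

**Accuracy.** With probability at least $0.99$, we have $\frac12\|x-a\|\le\|A(x-a)\|\le\frac32\|x-a\|$ for all $x\in S$. Then every $y\in B(Aa,\rho/2)$ satisfies
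$$S\cap B(a,\rho)\subseteq Q_y\subseteq B(a,5\rho).$$
For these $y$ we have $\phi(|Q_y|)=1$. So one of them is released with probability $4^{-k}/(2n)$, which is noticeable. In that case all weights equal one, the test passes with probability at least $1/2$, and the mean lies in $B(a,5\rho)$. $\square$

**Corollary 4.** Let $w\ge7$, $r>0$ and $t\ge C(M/w+L/\varepsilon)$. There is a private polynomial-time algorithm with the following property. For any fixed ball $B(a,r)$ containing $t$ points, its output $c$ satisfies $\|c-a\|\le(w-1)r$ with noticeable probability. In particular, $B(c,wr)\supseteq B(a,r)$.

*Proof.* Run $\mathsf{Locate}(r,t,\sigma_0(r,t))$. With probability at least $3/4$, the noise has norm at most $2\sigma_0\sqrt d=O(rM/t)\le wr/7\le(w-6)r$. $\square$

## 4. Factor 2 and slightly below

The exact mean of the optimal cluster gives factor 2. Privacy noise and nearby outliers both spoil this bound, and we offset them with three gains:

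- If the bulk of the cluster is spread out, its weighted mean lies well inside the optimal ball.
- If the points opposite the bulk are spread out, we can discard the farthest few.
- If those points are concentrated, we can estimate their position and move slightly toward them.

**Lemma 5.** There are absolute constants $\gamma_0>0$ and $K$ with the following property. Let
$$\gamma_0/\sqrt d\le\gamma\le\gamma_0,\qquad m=\lceil K(\gamma M+L/\varepsilon)\rceil,\qquad t\ge2K(M+L/\varepsilon).$$
There is a private polynomial-time algorithm that takes $r>0$ and outputs a center $c$. If some ball of radius $r$ contains $t$ points, then with noticeable probability $B(c,(2-\gamma)r)$ contains at least $t-m$ points.

*Proof.* Scale so that $r=1$. Put $\chi=1/4000$ and $\kappa=256/\chi$. We choose a small constant $\eta$, then a small $\gamma_0$, and then a large $K$. The $O(\cdot)$ constants in the error estimates do not depend on these choices.

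With probability $1/2$, the algorithm runs Corollary 4 with radius $1/7$ and $w=7$. This handles the case in which a ball of radius $1/7$ contains $t$ points. With the remaining probability it performs Steps 1–4 below. We analyze these under the assumption that
$$\text{every ball of radius }1/7\text{ contains fewer than }t\text{ points of }S.\tag{1}$$

For the analysis only, choose the origin so that a set $P$ of $t$ input points lies in $B(0,1)$. The algorithm never refers to the origin.

Let $B(u,s_0)$ be a smallest ball containing at least $t/2$ points of $P$. Then $s_0\le1$, and $\|u\|\le1$ because $u\in\operatorname{conv}P$. Let $h\le2$ be the $m$-th smallest of the numbers $\|x+u\|$, $x\in P$.

Each step succeeds with noticeable probability given the previous ones. We condition on these successes as we go.

**Step 1: scales and bulk.** Guess two powers of two $s,\rho\in[\sqrt\gamma,4]$ uniformly. The guess succeeds if
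$$\max\{s_0,\sqrt\gamma\}\le s<2\max\{s_0,\sqrt\gamma\},\qquad\max\{h,s\}\le\rho<2\max\{h,s\}.$$
Then
$$s_0^2+h^2\ge\rho^2/16-\gamma.\tag{2}$$
Run Corollary 4 with radius $s$, count $\lceil t/2\rceil$ and $w=7$. This gives a point $b$ with $\|b-u\|\le6s$.

**Step 2: filtering outliers.** The ball $B(-u,\rho)$ contains $m$ points. Let $\sigma=\eta\rho/\sqrt{\ln4n}$, which is at least $\sigma_0(\rho,m)$ for large $K$. Compute
$$y=\mathsf{Locate}(\rho,m,\sigma),\qquad z=(b+y)/2.$$
On success, $z\sim N(z_0,\frac{\sigma^2}4I_d)$ with $\|z_0\|\le6\rho$. Consider the symmetric set
$$\mathcal Z=\{z:\ \|z\|\le\sigma\sqrt d,\ \ |\langle z,x-u\rangle|\le\eta\rho\|x-u\|\text{ for all }x\in S\}.$$
By Markov's inequality and Gaussian tail bounds, it has measure at least $1/2$ under $N(0,\frac{\sigma^2}4I_d)$. Pairing $z$ with $-z$ and using $\cosh\ge1$, we obtain for the shifted Gaussian
$$\Pr[z\in\mathcal Z]\ge\tfrac12e^{-2\|z_0\|^2/\sigma^2}\ge\tfrac12(4n)^{-72/\eta^2}.$$

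Condition on $z\in\mathcal Z$. Then $\theta_0=\|z\|^2-2\langle z,u\rangle$ lies in $[-3d,3d]$. Guess $\theta\in[-4d,4d]$ uniformly. The guess succeeds if $|\theta-\theta_0|\le\eta\rho^2$.

Put $e(x)=\eta(\|x-b\|^2+14\rho^2)$. For every $x\in S$,
$$\big|\|x-z\|^2-\theta-\|x\|^2\big|=|\theta_0-\theta-2\langle z,x-u\rangle|\le\eta\rho^2+2\eta\rho(\|x-b\|+6\rho)\le e(x).$$
The algorithm forms $Q=\{x\in S:\|x-z\|^2-\theta\le1+e(x)\}$. By the last display,
$$P\subseteq Q,\qquad\|x\|^2\le1+2e(x)\quad(x\in Q).\tag{3}$$
Since $\|b\|\le13$, $\rho\le4$ and $\eta$ is small, this implies $Q\subseteq B(0,2)$.

**Step 3: a weighted mean.** Put
$$\omega(x)=\frac{s^2}{s^2+\|x-b\|^2},\qquad W=\sum_{x\in Q}\omega(x),\qquad\mu=\frac1W\sum_{x\in Q}\omega(x)x.$$
Points of $B(u,s_0)$ have weight at least $1/50$, so $W\ge t/100\ge1$.

Guess $\hat W\in(0,n+1]$ uniformly. The guess succeeds if $W\le\hat W\le W+\gamma^2$. Release
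$$\hat\mu=b+\frac1{\hat W}\Big(\sum_{x\in Q}\omega(x)(x-b)+\frac{Cs\sqrt L}\varepsilon\,g_1\Big),\qquad g_1\sim N(0,I_d).$$
Each summand has norm at most $s/2$, so this release is private.

**Step 4: moving toward the far side.** Compute $y'=\mathsf{Locate}(\rho,m,\sigma_0(\rho,m))$. On success, $y'=\mu'+\sigma_0g_2$ with $\|\mu'+u\|\le5\rho$. Output
$$c=(1-\lambda)\hat\mu+\lambda y',\qquad\lambda=\kappa\gamma^2/\rho^2.$$

The whole algorithm is private by composition. For the accuracy analysis, put
$$D=\|\mu-u\|\le3,\qquad E=\eta(D^2+\rho^2),\qquad V=\frac1W\sum_{x\in Q}\omega(x)\|x-\mu\|^2.$$

**The variance satisfies $V\ge2\chi(s_0^2+D^2)$.** There are three cases.

- Suppose $W\ge2t$. By (1), at least half the weight lies outside $B(\mu,1/7)$. So $V\ge1/98$, while $s_0^2+D^2\le10$.
- Suppose $W<2t$ and $D\ge2s_0$. The points of $P\cap B(u,s_0)$ have total weight at least $t/100$, and each is at distance at least $D/2$ from $\mu$. So $V\ge D^2/800\ge(s_0^2+D^2)/1000$.
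- Suppose $W<2t$ and $D<2s_0$. Then $\|\mu-b\|\le8s$. By minimality of $s_0$, at least $t/2$ points of $P$ have $\zeta:=\|x-\mu\|\ge s_0$. For each of them,
$$\omega(x)\zeta^2\ge\frac{s^2\zeta^2}{s^2+(\zeta+8s)^2}\ge\frac{s_0^2}{82},$$
because the middle expression increases with $\zeta$ and $s_0\le s$. So $V\ge s_0^2/328\ge(s_0^2+D^2)/1640$.

Averaging (3) with the weights $\omega$ now gives
$$\|\mu\|^2\le1+2\eta(V+\|\mu-b\|^2+14\rho^2)-V\le1-\chi(s_0^2+D^2)+O(E).\tag{4}$$

**The position of $c$.** Since $\rho^2\ge\gamma$ and $\gamma_0$ is small, we have $\lambda\le\kappa\gamma\le\eta\rho\le1/2$ and $\gamma^2\le\eta\rho^2$.

Write $c=\bar c+\xi$, where $\xi$ collects the terms in $g_1$ and $g_2$. Since $\|\mu+\mu'\|\le D+5\rho$,
$$\bar c=(1-\lambda)\mu+\lambda\mu'+O(\gamma^2)=(1-2\lambda)\mu+O(E).$$
The vector $\xi$ is a centered spherical Gaussian with
$$(\mathbb E\|\xi\|^2)^{1/2}=O(sM/t+\lambda\rho M/m)=O(\kappa\rho/K).$$
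With probability at least $1/2$, therefore, $\|\xi\|=O(\kappa\rho/K)$ and $|\langle\xi,\bar c\rangle|=O(\kappa\rho/(K\sqrt d))$. As $\rho\ge\gamma_0/\sqrt d$, a large $K$ makes these at most $\eta\rho$ and $\eta\rho^2$, respectively. Together with (4), this yields
$$\|c\|^2\le1-\chi(s_0^2+D^2)-\lambda+O(E),\qquad\|c-u\|^2\le D^2+O(E).\tag{5}$$

**Coverage.** At least $t-m$ points $x\in P$ have $\|x+u\|\ge h$. For such a point, $h^2\le2\|x+c\|^2+2\|c-u\|^2$. Hence
$$\|x+c\|^2\ge\chi\|x+c\|^2\ge\chi(h^2/2-D^2)-O(E).$$
By the parallelogram law, (5) and (2), and for small enough $\eta$,
$$\begin{aligned}\|x-c\|^2&=2\|x\|^2+2\|c\|^2-\|x+c\|^2\\&\le4-\tfrac\chi2(s_0^2+h^2+D^2)-2\lambda+O(E)\\&\le4+\gamma-\frac{\chi\rho^2}{64}-\frac{2\kappa\gamma^2}{\rho^2}.\end{aligned}$$
By the AM–GM inequality, the two subtracted terms sum to at least $2\sqrt8\,\gamma>5\gamma$. Thus $\|x-c\|^2\le4-4\gamma\le(2-\gamma)^2$. $\square$

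## 5. Factors close to 1

We repeatedly halve the excess in the squared radius. An early, coarse round must not commit to a cluster whose radius is slightly too large. To prevent this we use an efficiently computable, sensitivity-one estimate of the best coverage by a unit ball. It is built from Frank–Wolfe steps, as used for enclosing-ball coresets [Cl].

**Lemma 6.** For $0<\tau<1$ there is an integer function $f$ on multisets $Q$ of at most $n$ points, computable in time $d\,n^{O(1/\tau)}$, such that:

1. adding a point to $Q$ increases $f(Q)$ by 0 or 1;
2. $Q$ has a subset of size $f(Q)$ whose squared radius is at most $1+\tau$;
3. $f(Q)\ge|P|$ for every $P\subseteq Q$ with $\operatorname{rad}(P)\le1$.

*Proof.* Let $k=\lceil8/\tau\rceil$, $\lambda_i=2/(i+2)$ and $f_k\equiv0$. For $0\le i<k$ and $c\in\mathbb R^d$, give each $x\in Q$ the label
$$\begin{cases}\infty&\text{if }\|x-c\|^2\le1+\tau,\\ f_{i+1}((1-\lambda_i)c+\lambda_ix)&\text{otherwise.}\end{cases}$$
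Let $f_i(c)$ be the largest integer $s$ such that at least $s$ labels are at least $s$. Put $f(Q)=f_0(0)$. The recursion has depth $k$ and branching at most $n$, which gives the time bound.

(1) Use backward induction on $i$, for all $c$ at once. Adding a point creates one new label and raises each old finite label by 0 or 1. So $f_i(c)$ does not decrease. If its new value is $s$, then at least $s-1$ old labels were at least $s-1$.

(2) If $f_i(c)\ge s\ge1$, then either $s$ labels are infinite, or $f_{i+1}(c')\ge s$ for some $c'$. Since $f_k\equiv0$, the first alternative must eventually occur.

(3) Call every point *0-good*. For $i\ge1$, call $c$ *$i$-good* if it is the mean of a distribution on $P$ with variance $v\ge(1+\tau)(1-2\lambda_i)$.

Suppose $c$ is $i$-good and $x\in P$ has $\|x-c\|^2>1+\tau$. We claim that $(1-\lambda_i)c+\lambda_ix$ is $(i+1)$-good. For $i=0$ this point is $x$, and the claim is clear. For $i\ge1$, mix in $x$ with weight $\lambda_i$. The variance becomes
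$$(1-\lambda_i)v+\lambda_i(1-\lambda_i)\|x-c\|^2\ge(1+\tau)(1-\lambda_i)^2\ge(1+\tau)(1-2\lambda_{i+1}).$$
The last step is the inequality $i^2(i+3)\ge(i-1)(i+2)^2$.

No point is $k$-good, by Fact D(i) and $(1+\tau)(1-2\lambda_k)>1$. Backward induction now shows that, at an $i$-good point $c$ with $i<k$, every member of $P$ has label at least $|P|$. Hence $f_i(c)\ge|P|$. $\square$

The next lemma follows the project-and-select scheme of [GKM]. We keep the exact norms and project only the cross terms, so $O(\log n/a)$ dimensions suffice.

**Lemma 7.** Let $0<a\le48$ and $0<\tau<1$. There is a private algorithm with running time $n^{O(1/a+1/\tau)}\mathrm{poly}(d)$ and the following property.

Suppose $P\subseteq S$ has $\operatorname{rad}(P)\le1$, and $\|x\|^2\le1+a$ on $P$. With probability at least $1/2$, the algorithm outputs a point $c$ for which some $P'\subseteq S$ satisfies
$$|P'|\ge|P|-O(M/\sqrt a),\qquad\operatorname{rad}(P')^2\le1+\tau,\qquad\|x-c\|^2\le1+a/2\ \text{ on }P'.$$

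*Proof.* Let $S_0=\{x\in S:\|x\|^2\le1+a\}$ and $\eta=1/100$. By Fact D(ii), $P\subseteq B(u,1)$ for some $u$ with $\|u\|^2\le a$.

Put $k=\lceil C\ln n/a\rceil$ and $k'=\min\{k,d\}$. If $k<d$, draw $A$ as in Fact A. Otherwise let $A$ be the identity. With probability at least $0.99$,
$$\|Ay\|\le\|y\|+\eta\sqrt a\qquad(y\in\operatorname{conv}S_0),\tag{6}$$
$$|\langle Ax,Au\rangle-\langle x,u\rangle|\le\eta a\qquad(x\in P\cup\{u\}).\tag{7}$$
For $z\in\mathbb R^{k'}$, define
$$Q_z=\{x\in S_0:\ \|x\|^2-2\langle Ax,z\rangle+\|z\|^2\le1+a/8\}.$$

**Every $Q_z$ has squared radius at most $1+a/4$.** Take a distribution on $Q_z$ with mean $\mu$. If $\|\mu\|^2\ge a$, its variance is at most 1. Otherwise (6) gives $\|A\mu\|^2\le\|\mu\|^2+3\eta a$. The variance is then at most
$$\mathbb E\|x\|^2-\|A\mu\|^2+3\eta a\le\mathbb E\big[\|x\|^2-2\langle Ax,z\rangle+\|z\|^2\big]+3\eta a\le1+a/4.$$
Now apply Fact D(i).

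**Many $z$ satisfy $P\subseteq Q_z$.** Let $e$ be uniform in the centered ball of radius $\eta\sqrt{ak'/k}$ in $\mathbb R^{k'}$. For $x\in P$ we have $\|Ax\|\le8$. The spherical tail bound therefore gives
$$\Pr[|\langle Ax,e\rangle|>\eta a]\le2e^{-ak/128}\le1/(2n).$$
So at least half of the vectors $e$ satisfy $|\langle Ax,e\rangle|\le\eta a$ for all $x\in P$. For such an $e$, put $z=Au+e$. By (7), $\|z\|\le2\sqrt a$ and
$$\|x\|^2-2\langle Ax,z\rangle+\|z\|^2\le\|x-u\|^2+9\eta a\le1+a/8\qquad(x\in P).$$
Thus a uniform $z\in B(0,2\sqrt a)\subset\mathbb R^{k'}$ satisfies $P\subseteq Q_z$ with probability at least
$$\tfrac12\big(\tfrac\eta2\sqrt{k'/k}\big)^{k'}\ge e^{-O(\sqrt{kk'})}.$$

**Selection.** Draw $e^{O(\sqrt{kk'})}\le n^{O(1/a)}$ such uniform points, so that with probability $0.99$ one of them satisfies $P\subseteq Q_z$. Choose among them by the exponential mechanism with score $f(Q_z)$, which has sensitivity one by Lemma 6. With overall probability at least $0.9$, the chosen $z$ has
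$$f(Q_z)\ge|P|-O(\sqrt{kk'}/\varepsilon)\ge|P|-O(M/\sqrt a).$$
Let $P''\subseteq Q_z$ be the subset given by Lemma 6(2).

**The center.** Apply Fact B on $B(0,\sqrt a)\subset\mathbb R^d$ to
$$F(c)=\sum_{x\in Q_z}\big(\|x-c\|^2-1-a/4\big)_+.$$
Each term is convex and $O(1)$-Lipschitz. The minimum is zero, by Fact D(ii) with $R=1+a/4$. By Markov's inequality, the output has $F(c)=O(\sqrt a\,M)$ with probability at least $0.9$.

Each point of $Q_z$ with $\|x-c\|^2>1+a/2$ contributes at least $a/4$ to $F(c)$. So there are $O(M/\sqrt a)$ such points. Remove them from $P''$ to obtain $P'$. $\square$

We now combine the three ranges of $w$.

**Proposition 8.** Let $w>1$ and $t\ge C(M/\sqrt{w^2-1}+L/\varepsilon)$. There is an $(\varepsilon,\delta)$-DP algorithm that takes $r>0$ and outputs a center $c$, in time $n^{O(\alpha^{-1}\log(2/\alpha))}\mathrm{poly}(d)$. If some ball of radius $r$ contains $t$ points, then with noticeable probability $B(c,wr)$ contains
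$$t-O\big((2-w)_+M/\sqrt\alpha+L/\varepsilon\big)$$
points.

*Proof.* For $w\ge7$, use Corollary 4. For $2-\gamma_0\le w<7$, use Lemma 5 with $\gamma=\max\{2-w,\gamma_0/\sqrt d\}$.

Now let $w=1+\alpha<2-\gamma_0$. It suffices to lose $O(M/\sqrt\alpha)$ points. Put $a_j=48\cdot2^{-j}$, and let $J$ be least with $a_J\le\alpha$. Put $\tau=\alpha/(2J)$ and $r_j^2=(1+\tau)^jr^2$.

We maintain a released center $c_j$ and, in the analysis, a set $P_j\subseteq S$ such that
$$\operatorname{rad}(P_j)\le r_j,\qquad\|x-c_j\|^2\le(1+a_j)r_j^2\ \text{ on }P_j.$$
Corollary 4 with factor 7 provides $c_0$, with $|P_0|=t$. To pass from $j$ to $j+1$, apply Lemma 7 with origin $c_j$, unit length $r_j$ and $a=a_j$. Use privacy parameters $\varepsilon_j=\varepsilon(\alpha/a_j)^{1/4}$ and $\delta/J$.

Since $\sum_{j<J}\varepsilon_j=O(\varepsilon)$, the composition is private. The hypothesis on $t\le n$ gives $\alpha\ge n^{-2}$, so $J=O(\log n)$. Hence all rounds succeed with noticeable probability, and replacing $\delta$ by $\delta/J$ changes $L$ by only a constant factor. The total loss is
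$$\sum_{j<J}O\big(M\alpha^{-1/4}a_j^{-1/4}\big)=O(M/\sqrt\alpha).$$
Finally, $(1+a_J)r_J^2\le(1+\alpha)e^{\alpha/2}r^2\le w^2r^2$. $\square$

## 6. The radius, and the proof of Theorem 1

It suffices to estimate the radius within a polynomial factor. We do this by solving one interior point instance for each dense region. The instances record the levels at which points leave a path in a tree, an encoding used in [KLMNS]. The dense regions themselves are not stable, but the minimum of the answers is private.

**Lemma 9.** Let $t\ge2I+1$. There is an efficient $(\varepsilon/2,\delta/2)$-DP algorithm that outputs an integer $j\ge0$. With probability at least $1-\beta/4$:

1. some half-open cube of side $2^j$ contains at least $t-I$ points;
2. either $j=0$ or $2^j\le32d\,r_{\rm opt}/\beta$.

*Proof.* Let $H=\lceil\log_2|X|\rceil+1$. Shift the data by a uniform vector in $\{0,\dots,2^{H-1}-1\}^d$. A *cell of level $j$*, for $0\le j\le H$, is a dyadic subcube of $[0,2^H)^d$ of side $2^j$.

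Put $q=t-I$, so that $2q-1\ge t$. A cell is *heavy* if it contains at least $q$ points. A *core* is a minimal heavy cell. Distinct cores are disjoint.

For grid points $p,y$, let $\operatorname{lev}(p,y)$ be the level of the smallest cell containing both. Sort the numbers $\operatorname{lev}(p,y)$, $y\in S$, in increasing order, padding with $H$ if necessary. Let $\Lambda(p)$ be the multiset of entries in positions $q+1,\dots,t$. All points $p$ of a given core have the same $\Lambda(p)$, which we call the *list* of the core.

The algorithm runs the interior point algorithm independently on the randomly ordered list of each core. It outputs the minimum answer.

**Accuracy.** All calls succeed except with probability $\beta/8$. Each answer is then at least the smallest entry of its list, which gives (1).

A cell containing $t$ points contains a core, and all entries in the list of that core are at most the level of the cell. So the output is at most the level of any cell containing $t$ points. If $r_{\rm opt}=0$, the output is therefore 0.

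Otherwise $r_{\rm opt}\ge1/2$. The optimal cluster is split at level $i<H$ with probability at most $2d\,r_{\rm opt}/2^i$, and it is never split at level $H$. Take the least $i$ with $2^i\ge16d\,r_{\rm opt}/\beta$, or $H$ if that is smaller. This gives (2) except with probability $\beta/8$.

**Privacy.** Fix the shift. It suffices to compare a dataset $S$ of size $n-1$ with $S'=S+x$, since a replacement consists of two such steps. The cell of level $H$ is heavy for both datasets.

Every newly heavy cell contains $x$. It follows that each $S$-core contains exactly one $S'$-core. It also follows that there is at most one *extra* $S'$-core. An extra core contains $x$, is not heavy for $S$, and is disjoint from all $S$-cores.

For each $S$-core, choose a point $p$ in the $S'$-core inside it. Adding $x$ inserts one number into the sorted sequence for $p$. So $\Lambda(p)$ changes by at most one replacement. It does not change at all if the smallest cell containing $p$ and $x$ already contains $t$ points of $S$.

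For two chosen points $p_1,p_2$, these smallest cells are nested. The larger one contains both $S$-cores, and hence at least $2q\ge t$ points. Therefore *at most one* of these lists changes. If the extra core is omitted, the two outputs are thus $(\varepsilon/C,\delta/C)$-indistinguishable.

Suppose there is an extra core $v'$. Let $z$ be the smallest $S$-heavy cell containing it. Then $z$ contains an $S$-core $v$ disjoint from $v'$, so it contains at least $2q-1\ge t$ points of $S$. Every smaller cell containing $v'$ has at most $q$ points of $S'$.

Hence every entry in the list of $v'$ equals the level of $z$. Every entry in the list of the $S'$-core inside $v$ is at most that level. So omitting $v'$ changes the minimum only if one of these two calls fails. This has probability at most $2\delta/C$, and privacy follows for large $C$. $\square$

**Proof of Theorem 1.** Run Lemma 9, and put $q=t-I$. The remaining steps are $(\varepsilon/2,\delta/2)$-DP for every value of $j$. For accuracy, assume that the conclusions of Lemma 9 hold.

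If $j=0$, some point has multiplicity at least $q$. The stability-based histogram [NSV, Theorem 2.5] privately finds a point of multiplicity $q-O(L/\varepsilon)$ with probability $1-\beta/2$. Output it with radius 0.

Otherwise, put $R_-=\beta2^j/(32d)$ and $R_+=\sqrt d\,2^j$. The radius $r^\circ=\min\{r_{\rm opt},R_+\}$ lies in $[R_-,R_+]$, and some ball of radius $r^\circ$ contains $q$ points.

Let $\xi=\alpha/(4\sqrt d)$ and $w'=w/(1+\xi)$. Then
$$w'-1\ge(w-1)/2,\qquad(2-w')_+\le(2-w)_++2\xi.$$
So Proposition 8 applies to $q$ and $w'$, with loss $\Delta_0=O((2-w)_+M/\sqrt\alpha+L/\varepsilon)$.

A *trial* consists of three steps.

1. Choose $r$ uniformly from the numbers $R_-(1+\xi)^i\le(1+\xi)R_+$, $i\ge0$.
2. Run Proposition 8 with $r,q,w'$ to obtain $c$.
3. Release the ball $B(c,w'r)$ and its number of input points, with Laplace noise added to the count.

Call a trial *good* if its ball has radius at most $w\,r_{\rm opt}$ and contains at least $q-\Delta_0$ points. Since $\alpha\ge n^{-2}$, there are $(nd/\beta)^{O(1)}$ choices of $r$. One of them lies in $[r^\circ,(1+\xi)r^\circ]$. So a trial is good with probability at least $p=(nd/\beta)^{-O(1)}$. This bound does not depend on the trial's privacy parameters.

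Apply Fact C with
$$\pi=\beta p/8,\qquad\delta_2=\delta/4,\qquad\varepsilon_1=\varepsilon/12,\qquad\delta_1=(\varepsilon\delta/(CT))^2.$$
The result is $(\varepsilon/2,\delta/2)$-DP. Since $\varepsilon\ge1/n$, we have $\ln(1/\delta_1)=O(L)$. So running the trials with $(\varepsilon_1,\delta_1)$ changes the bounds above only by constant factors.

A trial *passes* if its noisy count is at least $q-\Delta_0-CL/\varepsilon$. Rank passing trials above all others, and among them prefer smaller radii.

A good trial occurs except with probability $\pi/p+e^{-pT}\le\beta/4$. All count noises have magnitude at most $CL/\varepsilon$ except with probability $\beta/4$. On these events the good trial passes. The selected ball therefore has radius at most $w\,r_{\rm opt}$ and contains at least $t-I-\Delta_0-2CL/\varepsilon$ points. The time bound follows from $T=(nd/\beta)^{O(1)}\log(4/\delta)$. $\square$

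## 7. Proof of Theorem 2

### Part (a)

We use a Gaussian form of the fingerprinting method [BUV], together with the replication idea of [SU]. The hard instances consist of a random spherical cap and a fixed mass at the origin.

**The instance.** Fix $b>0$ with $b^2=O(1/\alpha)$, and an integer $m$ with $\Delta<m\le t$. Put $k=\lfloor\ell/(4\varepsilon)\rfloor$ and $N=\lceil m/k\rceil$. Then
$$m-1+\ell/\varepsilon\ge Nk=\Omega(N\ell/\varepsilon).\tag{8}$$

Draw independent $v,g_1,\dots,g_N\sim N(0,I_d)$. Put $x_i=v+bg_i$ and $p_i=x_i/\|x_i\|$. The dataset has three parts:

- $m$ records split into $N$ groups of size at most $k$, with group $i$ located at $p_i$;
- $t-m$ records at the origin;
- $n-t$ padding records at $5e_1,10e_1,\dots$.

Rescale the grid to cover $[-1,5n]^d$ and round each record to it. Since $|X|\ge Cnwd^2$, rounding moves each record by at most $\zeta=1/(10wd)$.

Let $\psi$ be the unit vector in the direction of the returned center. Use a fixed unit vector if this direction is undefined.

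**Privacy bounds the correlation.** If group $i$ is replaced by fixed records, the output is independent of $g_i$. The event $|\langle\psi,g_i\rangle|>\sqrt{2\ell}$ then has probability at most $2\delta$. Apply group privacy, using $e^{k\varepsilon}\le\delta^{-1/4}$, and take a union bound over the groups. On the true dataset we obtain
$$|\langle\psi,g_i\rangle|\le\sqrt{2\ell}\quad\text{for all }i,$$
except with probability $3n\delta^{3/4}\le0.01$.

The Gaussian vector $Z=bv-\sum_ig_i$ is uncorrelated with every $x_i$. It is therefore independent of $(x_1,\dots,x_N)$, and hence of $\psi$. With probability at least $0.99$, we have $|\langle\psi,Z\rangle|\le3\sqrt{b^2+N}$. Since $x_i=(Z+\sum_jg_j)/b+bg_i$, these two events give
$$|\langle\psi,x_i\rangle|=O\big(\sqrt\ell\,(N/b+b)\big)\quad\text{for all }i.\tag{9}$$

**The geometry of the instance.** Since $d\ge C\ell/\alpha$, with probability at least $0.99$ the following hold for all $i$:
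$$\|v\|\ge\tfrac34\sqrt d,\qquad\|g_i\|\le2\sqrt d,\qquad b\,|\langle g_i,\hat v\rangle|\le\tfrac14\sqrt d,\qquad\|x_i\|\ge\tfrac12\sqrt{d(1+b^2)}.$$
Here $\hat v=v/\|v\|$. In particular, every $p_i$ is within angle $\theta=\arctan(4b)$ of $\hat v$. Fix an outcome on which all the above events hold and the algorithm succeeds.

**Accuracy forces correlation.** Suppose the $t$ unrounded non-padding records lie in a ball of radius $\varrho$, where
$$w^2\varrho^2\le1-\Gamma,\qquad\Gamma\ge1/d.$$
Enlarge the returned ball by $\zeta$. Its radius $R\le w\varrho+2w\zeta$ satisfies $R^2\le1-\Gamma/2$, and it contains at least $t-\Delta\ge2$ unrounded records. It therefore contains no padding record. As $m>\Delta$, it contains some $p_i$.

Since $p_i$ is a unit vector and $R<1$, this implies $\langle\psi,p_i\rangle\ge\sqrt{1-R^2}$. Combining with (9), we get
$$\sqrt{\Gamma(1+b^2)}=O\Big(\sqrt{\ell/d}\,\big(N/b+b\big)\Big).\tag{10}$$
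It remains to choose $T=\tan\theta=4b$.

**First choice: $T=1/(2\sqrt{w^2-1})$.** All $p_i$ lie in $B(\hat v\cos\theta,\sin\theta)$. With $\varrho=\sin\theta$, we may take
$$\Gamma=\frac{3}{4(1+T^2)}=\Omega(\alpha),$$
which is at least $1/d$. The left side of (10) is $\Omega(1)$. The term $b\sqrt{\ell/d}$ is negligible because $d\ge C\ell/\alpha$. So $N=\Omega(b\sqrt{d/\ell})$, provided this ball contains all non-padding records.

It does so when $m=t$. By (8), this proves the bound on $t$ for every $w>1$.

If $w^2\le5/4$, then $T\ge1$, and the ball also contains the origin. We may then take $m=\Delta+1$. By (8), this proves the bound on $\Delta$ in this range.

**Second choice: $5/4<w^2<4$ and $T^2=(4-w^2)/8$.** Take $m=\Delta+1$. We may assume $2-w\ge1/\sqrt d$, since otherwise the claimed bound is trivial.

The origin and all $p_i$ lie in $B(\varrho\hat v,\varrho)$ with $\varrho=1/(2\cos\theta)$. Moreover,
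$$w^2\varrho^2=w^2(1+T^2)/4\le1-T^2.$$
Take $\Gamma=T^2\ge1/d$. As $d\ge C\ell$, inequality (10) gives
$$N=\Omega\big(T^2\sqrt{d/\ell}\big)=\Omega\big((2-w)\sqrt{d/\ell}\big).$$
Now apply (8). For $w\ge2$ the bound on $\Delta$ is trivial. $\square$

### Part (b)

Let $B=\lceil4w\rceil$. Given $z_1,\dots,z_{\Delta+1}\in\{1,\dots,K\}$, place records on the first axis as follows:

- one record at each $B^{z_i}$;
- $t-\Delta-1\ge\Delta+1$ records at 0;
- padding records at $jB^{K+1}$, for $1\le j\le n-t$.

A valid solution has diameter $2r\le wB^{\max z_i}$ and contains at least two records. So it contains no padding record, and it omits at most $\Delta$ of the others. It therefore contains both 0 and some $B^{z_i}$. Thus
$$B^{\min z_i}\le2r<B^{\max z_i+1},$$
and $\lfloor\log_B2r\rfloor$ is an interior point of the $z_i$.

For fixed $\varepsilon<1/4$ and $\delta\le1/(50m^2)$, a private interior point algorithm on $K$ elements with $m$ samples and success probability $3/4$ requires $m=\Omega(\log^*K)$ [BNSV]. Here $m=\Delta+1$. $\square$

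## References

- [AL] H. Ashtiani, C. Liaw. Private and polynomial time algorithms for learning Gaussians and beyond. COLT 2022.
- [BNS] A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. RANDOM 2013.
- [BNSV] M. Bun, K. Nissim, U. Stemmer, S. Vadhan. Differentially private release and learning of threshold functions. FOCS 2015.
- [BS] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
- [BST] R. Bassily, A. Smith, A. Thakurta. Private empirical risk minimization: efficient algorithms and tight error bounds. FOCS 2014.
- [BUV] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
- [Cl] K. Clarkson. Coresets, sparse greedy approximation, and the Frank–Wolfe algorithm. ACM Trans. Algorithms, 2010.
- [CLNSS] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023. arXiv:2211.06387.
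- [DR] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* 2014.
- [GKM] B. Ghazi, R. Kumar, P. Manurangsi. Differentially private clustering: tight approximation ratios. NeurIPS 2020. arXiv:2008.08007.
- [KLMNS] H. Kaplan, K. Ligett, Y. Mansour, M. Naor, U. Stemmer. Privately learning thresholds: closing the exponential gap. COLT 2020. arXiv:1911.10137.
- [LMPV] C. Liaw, A. Mehrabian, Y. Plan, R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. *Geometric Aspects of Functional Analysis*, 2017.
- [LT] J. Liu, K. Talwar. Private selection from private candidates. STOC 2019. arXiv:1811.07971.
- [MS] B. Mahpud, O. Sheffet. A differentially private linear-time fPTAS for the minimum enclosing ball problem. NeurIPS 2022. arXiv:2206.03319.
- [NME] S. Narayanan, V. Mirrokni, H. Esfandiari. Tight and robust private mean estimation with few users. ICML 2022. arXiv:2110.11876.
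- [NS] K. Nissim, U. Stemmer. Clustering algorithms for the centralized and local models. ALT 2018. arXiv:1707.04766.
- [NSV] K. Nissim, U. Stemmer, S. Vadhan. Locating a small cluster privately. PODS 2016. arXiv:1604.05590.
- [NTY] K. Nissim, E. Tsfadia, C. Yan. Differentially private quasi-concave optimization: bypassing the lower bound and application to geometric problems. arXiv:2504.19001.
- [PTU] N. Peter, E. Tsfadia, J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. COLT 2024. arXiv:2307.07604.
- [SU] T. Steinke, J. Ullman. Between pure and approximate differential privacy. J. Privacy and Confidentiality, 2016.
- [TCKMS] E. Tsfadia, E. Cohen, H. Kaplan, Y. Mansour, U. Stemmer. FriendlyCore: practical differentially private aggregation. ICML 2022.
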